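# Deterministic Preparation of Optimally Entangled Non-Gaussian States: Sharp Limits and Applications in Quantum Information Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement $N$ photons in $m+m$ modes can retain under every Gaussian unitary. The answer is given for all Rényi orders, with additive error $O(\ln(m+N))$. At fixed photon density there are three regimes. The logarithmic negativity can keep its unconstrained maximum. The entanglement entropy must lose a term of order $\sqrt m$, whose coefficient we find. Rényi entropies of order above one must lose an explicit extensive amount. Passive interferometers already enforce these limits, and the limits are attained by states that a measurement-free circuit of polynomial size prepares deterministically. We also obtain the optimal exponent for fidelity witnesses of non-Gaussian entanglement. For dilute light, the resulting witness works down to a transmissivity approaching $1/2$.

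## I. Introduction

Gaussian states supply large amounts of continuous-variable entanglement on demand. This entanglement depends on the choice of modes, since a suitable interferometer turns any pure Gaussian state into a product. Gaussian entanglement also cannot be distilled by Gaussian means [1], which is one reason to seek non-Gaussian resources.

Banerji and Puentes [2] proposed a deterministic source of such resources: a truncated two-mode squeezed state sent through a beam splitter. They reported Wigner negativity and, numerically, an increased logarithmic negativity. A beam splitter is itself Gaussian, however, so whatever entanglement it adds can be removed by another one. A stronger goal is to prepare states whose entanglement remains large after *every* Gaussian unitary.

Van Enk [3] minimized entanglement over mode bases in examples. Sperling *et al.* [4] constructed states entangled in all bases, a property recently demonstrated in experiment [5]. It is relevant to the hardness of bosonic sampling [6] and can be detected metrologically [7]. Zhao *et al.* [8] used the minimum over all Gaussian unitaries as a measure of non-Gaussian entanglement. Fidelity thresholds and Schmidt-number hierarchies have since been developed for two modes [9,10]. To our knowledge, the largest possible value of this minimum in a many-mode system has not been determined, for any Rényi order.

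In this article we determine it and give a deterministic preparation that attains it. For orders $\alpha\ge1$, the optimal values coincide with the known *typical* entropies of random states with a conserved charge in *one fixed* basis. Those include the square-root correction [11–13] and the Rényi volume laws [14], so the expressions themselves are not new. We prove that no state can exceed them in all bases, and that an efficiently preparable state reaches them simultaneously on the whole noncompact Gaussian group. Our use of nets follows Ref. [15], and binary phase states of limited independence come from Ref. [16].

Section II introduces the states and the main theorem. Section III represents their Schmidt spectrum after an arbitrary Gaussian unitary. Section IV derives the entanglement bounds. Section V gives applications and the preparation circuit, and Section VI concludes.

## II. Non-Gaussian Phase States

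Party A holds modes $a_1,\dots,a_m$ and party B holds $b_1,\dots,b_m$. A pure state with squared Schmidt coefficients $\lambda_1\ge\lambda_2\ge\cdots$ has Rényi entanglement

$$E_\alpha=\frac{1}{1-\alpha}\ln\sum_j\lambda_j^\alpha ,$$

with the usual limits at $\alpha=0,1,\infty$. Thus $E_{1/2}$ is the logarithmic negativity and $E_1$ is the entanglement entropy. Define

$$E^{\rm G}_\alpha(\psi)=\inf_{U\ {\rm Gaussian}}E_\alpha(U\psi),\qquad E^{\rm P}_\alpha(\psi)=\inf_{U\ {\rm passive}}E_\alpha(U\psi).$$

The unitaries act on all $2m$ modes, and $E^{\rm G}_\alpha\le E^{\rm P}_\alpha$.

The beam splitter of Ref. [2] changes neither quantity. It also preserves the Wigner negative volume, so the non-Gaussianity in that scheme comes from the truncation. Nor does it always increase $E_{1/2}$. It maps $|00\rangle+t|11\rangle$ to $|00\rangle\pm it(|20\rangle+|02\rangle)/\sqrt2$, which lowers $(1+t^2)e^{E_{1/2}}$ from $(1+t)^2$ to $1+2t^2$ for $0<t<1$. Moreover, an even number $m$ of such sources has $E^{\rm P}_\alpha=0$, because a mode permutation gives each party complete pairs.

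Let $N\ge2$ be even, and put

$$\bar n=\frac{N}{2m},\qquad s=m+N,\qquad D=\binom{N+2m-1}{N}.$$

We study the $N$-photon states

$$|\psi_\varepsilon\rangle=\frac1{\sqrt D}\sum_{|\mathbf n|=N}\varepsilon_{\mathbf n}|\mathbf n\rangle . \tag{1}$$

The signs $\varepsilon_{\mathbf n}=\pm1$ are uniform and $4q$-wise independent, with $q=s^4$. They are drawn once and then fixed.

Write $g(x)=(1+x)\ln(1+x)-x\ln x$ and $\beta=\ln(1+1/\bar n)$. Define

$$f_\alpha=\begin{cases} m\,g(\bar n), & 0\le\alpha<1,\\[1mm] m\,g(\bar n)-\beta\sqrt{m\,\bar n(1+\bar n)/\pi}, & \alpha=1,\\[1mm] m\,e_\alpha, & 1<\alpha\le\infty,\end{cases} \tag{2}$$

where

$$e_\alpha=\frac{2\alpha g(\bar n)-\max_{0\le x\le2\bar n}\,[\,g(x)+\alpha g(2\bar n-x)\,]}{\alpha-1},\qquad e_\infty=2g(\bar n)-g(2\bar n).$$

For $1<\alpha<\infty$, the maximizer $x_*$ solves $g'(x_*)=\alpha g'(2\bar n-x_*)$. Hence $0<x_*<\bar n$ and $e_\alpha<g(\bar n)$.

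**Theorem.** *For every $\alpha\in[0,\infty]$ there is a constant $c_\alpha$ such that, for all $m\ge1$ and all even $N\ge2$:*

*(a) Every pure state with at most $N$ photons satisfies $E^{\rm P}_\alpha\le f_\alpha+c_\alpha\ln s$.*

*(b) With probability at least $1-e^{-s}$ over the signs, $E^{\rm G}_\alpha(\psi_\varepsilon)\ge f_\alpha-c_\alpha\ln s$.*

For comparison, the largest entanglement in a fixed basis is $mg(\bar n)+O(\ln s)$ for every $\alpha$. It is reached by maximally entangling the two $N/2$-photon subspaces. At one photon per mode, Eq. (2) gives

$$f_{1/2}=m\ln4,\qquad f_1=m\ln4-\ln2\,\sqrt{2m/\pi},\qquad f_\infty=m\ln(64/27).$$

Constants in $O(\cdot)$ depend only on $\alpha$ unless stated otherwise.

## III. Schmidt Representation under Gaussian Unitaries

### A. Photon counting

For $\nu>0$ let

$$\beta_\nu=\ln(1+1/\nu),\qquad \ell_\nu(x)=\ln(1+\nu)+\beta_\nu x .$$

This is the tangent to the concave function $g$ at $\nu$. The thermal state with mean $\nu$ is $\tau_\nu=e^{-\ell_\nu(a^\dagger a)}$.

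In $m$ modes there are $d_k=\binom{k+m-1}{k}$ Fock states with exactly $k$ photons, and $L_k=\binom{k+m}{k}$ with at most $k$. The usual entropy bounds on binomial coefficients give, for $k\le N$,

$$\frac{e^{mg(k/m)}}{2s^2}\le d_k\le L_k\le e^{mg(k/m)}\le2^s,\qquad \frac{e^{2mg(\bar n)}}{2s^2}\le D\le e^{2mg(\bar n)} . \tag{3}$$

The bound $L_k\le e^{mg(k/m)}$ holds for all $k$.

Let $\sigma_T$ be the maximally mixed state of $T$ photons in $2m$ modes, and put $\sigma=\sigma_N$. These states are invariant under passive unitaries. Let $N_A,N_B$ be the local photon numbers, and let $\delta$ be the mean of $|N_A-N_B|$ in $\sigma$.

To compute $\delta$, set $h_j=j(N-j+m)d_jd_{N-j}$. The identity $(j+1)d_{j+1}=(j+m)d_j$ gives $h_{j+1}-h_j=m(N-2j)d_jd_{N-j}$. Summing over $j<k=N/2$ and applying Stirling's formula yields

$$\delta=\frac{2k(k+m)d_k^2}{mD}=2\sqrt{\frac{m\bar n(1+\bar n)}{\pi}}\,\Big[1+O\Big(\frac1k+\frac1m\Big)\Big]. \tag{4}$$

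We have $\beta\sqrt{\bar n(1+\bar n)}=(\beta/2)/\sinh(\beta/2)\le1$ and $\beta\le\ln s$. Using the first bound when $k\ge m$, and both when $k<m$, we get

$$f_1=mg(\bar n)-\beta\delta/2+O(\ln s). \tag{5}$$

### B. Normal form

Every pure Gaussian state of $m+m$ modes is, up to local Gaussian unitaries, a product of $m$ two-mode squeezed vacua [17]. Apply this to $U|0\rangle$, and recall that Gaussian unitaries fixing the vacuum are passive. Up to a phase,

$$U=(U_A\otimes U_B)\,S(r)R(u),\qquad S(r)=\prod_i e^{r_i(a_i^\dagger b_i^\dagger-a_ib_i)} .$$

Here $r_i\ge0$, and $R(u)$ is the passive unitary of $u\in\mathrm U(2m)$. The local factors do not affect entanglement, so we drop them.

For $\nu\in[\bar n,2\bar n]$, comparing eigenvalues gives

$$\sigma\le C_\nu\,\tau_\nu^{\otimes2m},\qquad C_\nu=e^{2m\ell_\nu(\bar n)}/D . \tag{6}$$

By Eq. (3), $1\le C_\nu\le4^s$ and $C_{\bar n}\le2s^2$.

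Both marginals of $S(r)\tau_\nu^{\otimes2m}S(r)^\dagger$ equal $e^{-K}$, where

$$K=\sum_i\ell_{\nu_i}(\hat n_i),\qquad \nu_i=\nu+(2\nu+1)\sinh^2r_i .$$

Write $K_A,K_B$ for this operator on the two sides. We treat them as random variables, obtained by counting photons in $\sigma_r=S(r)\sigma S(r)^\dagger$, and put

$$Y=\min(K_A,K_B).$$

The Schmidt spectrum will be controlled by $Y$. The first lemma shows that squeezing cannot make $Y$ small.

**Lemma 1.** *For $\nu=\bar n$ and every $r$,*

$$\mathbb E\min(Y,7s)\ge mg(\bar n)-\beta\delta/2-1, \tag{7}$$

$$\Pr[\,Y>mg(\bar n)-6\ln s\,]\ge\frac1{6s^4}. \tag{8}$$

*Proof.* The states $\sigma$ and $\tau_{\bar n}^{\otimes2m}$ have the same first and second moments. Hence

$$\mu:=\mathbb EK_A=\mathbb EK_B=\sum_ig(\nu_i)\ge mg(\bar n).$$

Put $\beta_i=\beta_{\nu_i}\le\beta$ and $\Delta_i=n_{a_i}-n_{b_i}$. Then $Y=\bar K-|\Delta|/2$, where $\bar K=(K_A+K_B)/2$ and $\Delta=\sum_i\beta_i\Delta_i$.

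Each $\Delta_i$ commutes with $S(r)$, so their joint distribution is the same as in $\sigma$. Also, $\sigma_r$ is invariant under each exchange $a_i\leftrightarrow b_i$. Thus $\mathbb E|\sum_ic_i\Delta_i|$ is convex and even in each $c_i$, and so is nondecreasing in $|c_i|$. It follows that $\mathbb E|\Delta|\le\beta\delta$.

Let $Y'=Y-\mu+mg(\bar n)$. Then $Y'\le Y$ and $\mathbb EY'\ge mg(\bar n)-\beta\delta/2$. Moreover, $Y'\le s+W$ with $W=\sum_i\beta_in_{a_i}$. Equation (6) gives

$$\mathbb E e^{W/2}\le2s^2\prod_i(1+e^{-\beta_i/2})\le2s^2\,2^m .$$

Since $\max(w,0)\le e^{w/2}$, we obtain $\mathbb E\max(Y'-7s,0)\le2s^22^me^{-3s}\le1$. This proves Eq. (7).

For Eq. (8), the thermal variance of $K_A$ is $\sum_i\beta_i^2\nu_i(1+\nu_i)\le m$. So Eq. (6) gives $\operatorname{Var}\bar K\le2s^3$, and Cantelli's inequality gives $\Pr[\bar K>\mu-1]\ge1/(3s^3)$.

A thermal mode satisfies $\Pr[\beta_in_i>t]\le e^{-t}$. By Eq. (6) again, $\max_i\beta_i|\Delta_i|$ exceeds $9\ln s$ with probability at most $4s^{-6}$. Since $s\ge3$, the event

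$$\mathcal A=\{\bar K>\mu-1,\ \max_i\beta_i|\Delta_i|\le9\ln s\}$$

has probability at least $1/(6s^3)$.

Now exchange the pairs $a_i\leftrightarrow b_i$ one at a time. Each exchange preserves $\mathcal A$ and the distribution. On $\mathcal A$, the exchanges carry $\Delta$ to $-\Delta$ in steps of size at most $18\ln s$. Hence $|\Delta|\le9\ln s$ at one of the $m+1$ stages, and a union bound gives

$$\Pr[\mathcal A,\ |\Delta|\le9\ln s]\ge\frac1{6s^3(m+1)} .$$

On this event $Y>\mu-1-4.5\ln s\ge mg(\bar n)-6\ln s$. ∎

### C. Estimates uniform over the Gaussian group

Let $M$ be the Fock-basis coefficient matrix of $S(r)R(u)\psi_\varepsilon$. Its squared singular values are the $\lambda_j$. Let $P_y$ project onto the $m$-mode Fock states with $K>y$. We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms.

We use two standard inequalities for independent uniform signs.

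* The noncommutative Khintchine inequality [18] states that $Z=\sum\varepsilon_{\mathbf n}Z_{\mathbf n}$ satisfies
$$\mathbb E\operatorname{Tr}(ZZ^\dagger)^q\le(2q-1)!!\,\max\Big\{\operatorname{Tr}\Big(\sum Z_{\mathbf n}Z_{\mathbf n}^\dagger\Big)^q,\ \operatorname{Tr}\Big(\sum Z_{\mathbf n}^\dagger Z_{\mathbf n}\Big)^q\Big\}.$$
* Bonami's inequality [19] states that a real quadratic polynomial $X$ in the signs satisfies $(\mathbb EX^{2q})^{1/2q}\le(2q-1)(\mathbb EX^2)^{1/2}$.

Both involve only polynomials of degree at most $4q$ in the signs. They therefore hold for the signs in Eq. (1).

**Lemma 2.** *There is an absolute constant $s_0\ge12$ with the following property. Suppose $s\ge s_0$ and $D\ge s^{20}$, and fix $\nu\in[\bar n,2\bar n]$. With probability at least $1-e^{-s}$, for every $r\in[0,2s]^m$ and every $u$ there is an $r'$ such that, for all integers $0\le y\le7s$,*

$$\|P_yMP_y\|_\infty^2\le14s^4\,C_\nu e^{-y}, \tag{9}$$

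$$\big|\,\|P_yMP_y\|_2^2-\Pr[Y>y]\,\big|\le s^{-5}. \tag{10}$$

*Here $P_y$ and $Y$ are defined using $r'$.*

*Proof.* First fix $u$, $y$ and $r'=r$. Write $Z=P_yMP_y=\sum\varepsilon_{\mathbf n}Z_{\mathbf n}$ and $v=C_\nu e^{-y}$.

The operator $\sum Z_{\mathbf n}Z_{\mathbf n}^\dagger$ is at most $P_y(\operatorname{Tr}_B\sigma_r)P_y$. It therefore has trace at most $1$ and, by Eq. (6), norm at most $v$. The same holds for $\sum Z_{\mathbf n}^\dagger Z_{\mathbf n}$. Since $(2q-1)!!\le q^q$,

$$\mathbb E\|Z\|_\infty^{2q}\le q^qv^{q-1}.$$

As $v\ge e^{-7s}$, Markov's inequality gives

$$\Pr\big[\|Z\|_\infty^2>e^2qv\big]\le e^{-2q}/v\le e^{-q}.$$

Next, $\|Z\|_2^2=D^{-1}\sum\varepsilon_{\mathbf n}\varepsilon_{\mathbf n'}A_{\mathbf n\mathbf n'}$ for a $D\times D$ matrix $0\le A\le1$. Its mean is $\operatorname{Tr}A/D=\Pr[Y>y]$, and its variance is at most $2\operatorname{Tr}A^2/D^2\le2/D$. By the Bonami and Markov inequalities, it deviates from its mean by more than $8q/\sqrt D\le8s^{-6}$ with probability at most $e^{-2q}$.

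It remains to cover all $(r,u)$. On $N$-photon states, $R(u)$ acts as $u^{\otimes N}$, and $a_i^\dagger b_i^\dagger-a_ib_i$ has norm at most $2(N+1)$. Therefore

$$\|S(r)R(u)\psi-S(r')R(u')\psi\|\le N\|u-u'\|_\infty+2(N+1)\sum_i|r_i-r_i'| .$$

There are $O(m^2)$ real parameters. A net of $e^{O(s^3)}$ points thus makes the right side at most $e^{-4s}$. Since $q=s^4$, a union bound over the net and over $y$ fails with probability at most $e^{-s}$ for large $s$.

Passing from a net point $(r',u')$ to $(r,u)$ changes either norm of $P_yMP_y$ by at most $e^{-4s}\le\sqrt v$. Equations (9) and (10) follow from $(e+1)^2<14$ and $8s^{-6}+2e^{-4s}\le s^{-5}$. ∎

## IV. Entanglement Content

Let $J$ be the random index with $\Pr[J=j]=\lambda_j$.

### A. Upper bounds for all states

We prove part (a). Put $\kappa=\min(N_A,N_B)$. The component of any pure state on which $\kappa\le k$ has Schmidt rank at most $2L_k$. By the Eckart–Young theorem,

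$$\Pr[J>2L_k]\le\Pr[\kappa>k]. \tag{11}$$

Thus $J$ is stochastically dominated by $2L_\kappa$.

*Orders $\alpha<1$.* With at most $N$ photons we have $\kappa\le N/2$. So $E_\alpha\le\ln(2L_{N/2})\le mg(\bar n)+\ln2$.

For the remaining orders we average over Haar-random $u$. The photon-number sectors are inequivalent irreducible representations of $\mathrm U(2m)$. By Schur's lemma, the averaged state is a mixture of the $\sigma_T$ with $T\le N$.

Deleting a uniformly chosen photon turns the counting distribution of $\sigma_{T+1}$ into that of $\sigma_T$. Deletion cannot increase $N_A$ or $\kappa$. Hence, in the averaged state,

$$\mathbb E\kappa\le\frac{N-\delta}2,\qquad \Pr[N_A\le k]\ge\frac{d_kd_{N-k}}D . \tag{12}$$

Both left sides are linear in the state, so each inequality holds for some particular $u$.

*Order $\alpha=1$.* Compare $(\lambda_j)$ with the distribution proportional to $1/j$ on $1\le j\le2L_{N/2}$. Its normalization constant is at most $2s$, so positivity of relative entropy gives $E_1\le\mathbb E\ln J+\ln(2s)$.

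By Eqs. (3), (11) and (12), and because $g\le\ell_{\bar n}$, some $u$ gives

$$\mathbb E\ln J\le\ln2+m\,\ell_{\bar n}\Big(\frac{N-\delta}{2m}\Big)=\ln2+mg(\bar n)-\frac{\beta\delta}2 .$$

Equation (5) completes this case.

*Orders $\alpha>1$.* Hölder's inequality gives $\Pr[N_A\le k]\le L_k^{1-1/\alpha}\|\rho_A\|_\alpha$, where $\rho_A$ is the reduced state. By Eq. (12), some $u$ gives

$$E_\alpha\le\ln L_k+\frac\alpha{\alpha-1}\ln\frac D{d_kd_{N-k}} .$$

Take $k=\lfloor mx_*\rfloor$ and use Eq. (3). Rounding changes $mg$ by at most $mg(1/m)\le1+\ln(1+m)$. The result is $E_\alpha\le me_\alpha+O(\ln s)$. For $\alpha=\infty$, take $k=0$. ∎

### B. Lower bounds for the phase states

We prove part (b). If $s<s_0$ or $D<s^{20}$, then $f_\alpha\le mg(\bar n)=O(\ln s)$ by Eq. (3), and the claim is trivial. So we may assume the hypotheses of Lemma 2.

*Large squeezing.* We have $|\psi_\varepsilon\rangle\langle\psi_\varepsilon|\le D\sigma\le e^{2mg(\bar n)}\tau_{\bar n}^{\otimes2m}$. Applying $S(r)R(u)$ and tracing out B gives

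$$\lambda_1\le e^{2mg(\bar n)}\prod_i(1+\nu_i)^{-1}\le\frac{e^{2mg(\bar n)}}{\cosh^2(\max_ir_i)} .$$

If some $r_i>2s$, the denominator exceeds $8^s\ge e^{3mg(\bar n)}$. Then $E_\alpha\ge E_\infty\ge mg(\bar n)\ge f_\alpha$.

For all other $(r,u)$ we use Lemma 2. For $\alpha\le1$ we take $\nu=\bar n$, so that Eq. (9) gives $\|P_yMP_y\|_\infty^2\le28s^6e^{-y}$. We also use that each singular value of $M$ is at least the corresponding singular value of $P_yMP_y$.

*Orders $\alpha<1$.* Take $y=\lfloor mg(\bar n)-6\ln s\rfloor$, which is nonnegative because $D\ge s^{20}$. Equations (8) and (10) give $\|P_yMP_y\|_2^2\ge1/(12s^4)$. Therefore

$$\sum_j\lambda_j^\alpha\ge\|P_yMP_y\|_2^2\,\|P_yMP_y\|_\infty^{2(\alpha-1)}\ge\frac{(28s^6e^{-y})^{\alpha-1}}{12s^4}.$$

This gives $E_\alpha\ge mg(\bar n)-O(\ln s)$.

*Order $\alpha=1$.* For each $y$, put $j_0=\lfloor e^y/(28s^7)\rfloor$. Then

$$\Pr[\ln(28s^7J)>y]=\sum_{j>j_0}\lambda_j\ge\|P_yMP_y\|_2^2-j_0\|P_yMP_y\|_\infty^2\ge\Pr[Y>y]-\frac2s .$$

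Summing over $y=0,\dots,7s-1$ yields

$$\mathbb E\ln J\ge\mathbb E\min(Y,7s)-\ln(28s^7)-15 .$$

Since $\lambda_j\le1/j$, we have $E_1\ge\mathbb E\ln J$. Equations (5) and (7) now give $E_1\ge f_1-O(\ln s)$.

*Orders $1<\alpha<\infty$.* Take $\nu=2\bar n-x_*$, and put $\Lambda=14s^4$ and $\Theta=\operatorname{Tr}\tau_\nu^\alpha$. Let $p(y)$ count the Fock states with $K\le y$. The quantity $\operatorname{Tr}\tau_\nu^\alpha=[(1+\nu)^\alpha-\nu^\alpha]^{-1}$ decreases with $\nu$, and $\nu_i\ge\nu$. Hence

$$p(0)=0,\qquad p(y)\le e^{\alpha y}\operatorname{Tr}e^{-\alpha K}\le e^{\alpha y}\Theta^m .$$

The matrix $M-P_yMP_y$ has rank at most $2p(y)$. By Eq. (9), at most $2p(y)$ of the $\lambda_j$ exceed $\Lambda C_\nu e^{-y}$.

Group the $\lambda_j$ between consecutive thresholds $y=0,\dots,7s$. Those below the last threshold are at most $\Lambda C_\nu e^{-7s}\le\Lambda e^{-s}$ and sum to at most $1$. Thus

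$$\sum_j\lambda_j^\alpha\le14s\,(e\Lambda C_\nu)^\alpha\,\Theta^m+(\Lambda e^{-s})^{\alpha-1}. \tag{13}$$

Direct maximization shows that $\ln\Theta=\max_{x\ge0}[g(x)-\alpha\ell_\nu(x)]$. The maximum is at $x_*$, because $g'(x_*)=\alpha\beta_\nu$. Also $2\ell_\nu(\bar n)-\ell_\nu(x_*)=\ell_\nu(\nu)=g(\nu)$. With Eqs. (3) and (6), these identities give

$$C_\nu^\alpha\,\Theta^m\le(2s^2)^\alpha\,e^{m[g(x_*)+\alpha g(\nu)-2\alpha g(\bar n)]}=(2s^2)^\alpha e^{-(\alpha-1)me_\alpha}.$$

Since $me_\alpha\le s$, Eq. (13) yields $E_\alpha\ge me_\alpha-O(\ln s)$.

*Order $\alpha=\infty$.* Take $\nu=2\bar n$ and $y=\lceil m\ln(1+\nu)\rceil-1$. Then $P_y$ is the identity, and Eq. (9) gives

$$\lambda_1\le e\Lambda C_\nu(1+\nu)^{-m}=e\Lambda\,\frac{e^{mg(2\bar n)}}D\le77s^6e^{-me_\infty}.$$

This completes the proof of the Theorem. ∎

### C. Bounded mean energy

The photon cutoff is not essential for the entanglement entropy.

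**Corollary.** *Fix $\bar n$ and let $m\to\infty$. Every pure state with mean photon number at most $2m\bar n$ satisfies $E_1^{\rm P}\le f_1+O(\ln m)$, with a constant depending on $\bar n$.*

*Proof.* Comparison with the distribution proportional to $j^{-1-1/m}$ gives

$$E_1\le(1+1/m)\,\mathbb E\ln J+\ln(1+m).$$

Equation (11) needs no cutoff, so $\mathbb E\ln J\le\ln2+\mathbb E[mg(\kappa/m)]$.

Average over $u$ and condition on the total photon number $T=2mx$. Put $w(x)=g'(x)\sqrt{x(1+x)/\pi}$. For $x\in[\bar n/2,2\bar n]$, concavity of $g$ and Eq. (4) give

$$\mathbb E[mg(\kappa/m)\mid T]\le mg(x)-\sqrt m\,w(x)+O(1).$$

This also covers odd $T$, since deleting a photon changes $|N_A-N_B|$ by one.

On this interval, $g(x)\le\ell_{\bar n}(x)-c(x-\bar n)^2$ and $w(x)\ge w(\bar n)-c'|x-\bar n|$ for some $c,c'>0$. Completing the square gives

$$\mathbb E[mg(\kappa/m)\mid T]\le m\ell_{\bar n}(x)-\sqrt m\,w(\bar n)+O(1).$$

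Outside the interval, $\ell_{\bar n}-g$ is bounded below by a positive constant, and the left side is at most $mg(x)$. So the same inequality holds there for large $m$. Averaging over $T$, with $\mathbb Ex\le\bar n$, bounds $\mathbb E[mg(\kappa/m)]$ by $f_1+O(1)$. Some $u$ does at least as well as the average. ∎

At this energy, $m$ two-mode squeezed vacua have entropy exactly $mg(\bar n)$, all of it removable by an interferometer. The $\sqrt m$ term is thus the minimal cost of making entanglement immune to Gaussian unitaries.

## V. Applications in Quantum Information Protocols

### A. Entanglement distillation and certification

Suppose an adversary applies any Gaussian unitary to the source, announces it, and then distributes the two halves. The parties may use arbitrary local operations and classical communication.

From many copies, they can distill $E_1$ nats per copy [20]. From one copy, they can obtain a maximally entangled state of dimension $d$ with certainty exactly when $\lambda_1\le1/d$ [21]. The Theorem therefore gives the best guaranteed yields of any pure source with at most $N$ photons. Up to $O(\ln s)$, they are $f_1$ for asymptotic distillation and $f_\infty$ for deterministic single-copy distillation. The states of Eq. (1) attain both.

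These states also give optimal fidelity witnesses of the type studied in Ref. [9]. Let $\mathcal G$ be the closed convex hull of the states $U(\phi_A\otimes\phi_B)$, with $U$ Gaussian and $\phi_A,\phi_B$ arbitrary. For any pure target $\psi$,

$$\sup_{\rho\in\mathcal G}\langle\psi|\rho|\psi\rangle=e^{-E^{\rm G}_\infty(\psi)} .$$

For the phase states, this threshold is at most $s^{c_\infty}e^{-m[2g(\bar n)-g(2\bar n)]}$. By part (a), no target with at most $N$ photons has a better exponent.

Now send every mode through a pure-loss channel of transmissivity $\eta$. Only the event with no lost photon overlaps $\psi_\varepsilon$, so the fidelity is exactly $\eta^N$. The lossy state therefore lies outside $\mathcal G$ whenever

$$\eta>\exp\Big[-\frac{2g(\bar n)-g(2\bar n)}{2\bar n}+\frac{c_\infty\ln s}N\Big].$$

For large systems at $\bar n=1$, the threshold tends to $\sqrt{27/64}\approx0.65$. In the dilute regime $\ln m\ll N\ll m$, it tends to $1/2$.

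### B. Proposed preparation scheme

The circuit has three steps and uses no measurements.

*Step 1: loading.* Prepare $|N,0,\dots,0\rangle$, for example by $N$ successive two-level rotations on the first mode.

*Step 2: spreading.* Let $D^{(j)}_t=\binom{t+j-1}{t}$. For $j=2m,\dots,2$, apply a number-conserving gate to modes $2m-j+1$ and $2m-j+2$, acting for each $t\le N$ as

$$|t,0\rangle\longmapsto\sum_{n=0}^t\sqrt{D^{(j-1)}_{t-n}\big/D^{(j)}_t}\;|n,t-n\rangle .$$

Each gate is a product of $O(N^2)$ two-level rotations. The amplitudes telescope, leaving the uniform superposition $D^{-1/2}\sum_{|\mathbf n|=N}|\mathbf n\rangle$.

*Step 3: signs.* Encode $\mathbf n$ as an element of the field $\mathbb F_{2^b}$, with $b=2m\lceil\log_2(N+1)\rceil$. Choose, once and classically, a uniformly random polynomial $Q$ of degree less than $4q$ over this field. Let $\varepsilon_{\mathbf n}=(-1)^{Q_1(\mathbf n)}$, where $Q_1$ is the first bit of $Q$. By polynomial interpolation, these signs are $4q$-wise independent.

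To apply them, copy the photon numbers coherently to ancilla qubits and evaluate $Q$ reversibly. Then apply the sign and uncompute.

The total number of gates is polynomial in $m+N$. By the union bound, a random $Q$ is optimal for any fixed finite list of orders, except with exponentially small probability. Once $Q$ is fixed, the circuit outputs the same pure state on every run.

## VI. Discussion

We have determined the largest bipartite entanglement that survives all Gaussian unitaries, for every Rényi order and up to a logarithmic term. The upper bound needs only passive optics, while the lower bound allows unlimited squeezing. Squeezers therefore do not lower the optimum at this precision. The optimal states can be prepared deterministically with polynomially many gates, and their logarithmic negativity is within $O(\ln(m+N))$ of the largest possible at their photon number.

The result has three limitations. It concerns many modes, since for bounded $m$ the error has the same order as the leading term. It treats equal bipartitions only. Finally, the circuit assumes ideal non-Gaussian control of the oscillators, and we have not analysed gate errors or the cost of measuring the fidelity witness.

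## References

[1] J. Eisert, S. Scheel and M. B. Plenio, Phys. Rev. Lett. **89**, 137903 (2002); J. Fiurášek, *ibid.* **89**, 137904 (2002); G. Giedke and J. I. Cirac, Phys. Rev. A **66**, 032316 (2002).

[2] A. Banerji and G. Puentes, arXiv:2110.03191.

[3] S. J. van Enk, *Entanglement of photons*, arXiv:quant-ph/0206135.

[4] J. Sperling, A. Perez-Leija, K. Busch and C. Silberhorn, *Mode-independent quantum entanglement for light*, arXiv:1910.02731.

[5] P. Held *et al.*, *Demonstration of unpartible entanglement*, arXiv:2606.30468.

[6] U. Chabaud and M. Walschaers, Phys. Rev. Lett. **130**, 090602 (2023).

[7] C. E. Lopetegui, M. Isoard, N. Treps and M. Walschaers, *Detection of mode-intrinsic quantum entanglement*, arXiv:2407.18095.

[8] X. Zhao, P. Liao, F. A. Mele, U. Chabaud and Q. Zhuang, *Complexity of quantum tomography from genuine non-Gaussian entanglement*, preprint (2024).

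[9] L. Lachman, C. E. Lopetegui-González, M. Frigerio and M. Walschaers, *Certification of genuine non-Gaussian entanglement*, arXiv:2604.22295.

[10] J. Guo, S. Liu, M. Fadel and Q. He, *Non-Gaussian entanglement hierarchy based on the Schmidt number*, arXiv:2605.18605.

[11] L. Vidmar and M. Rigol, arXiv:1708.08453.

[12] C. Murthy and M. Srednicki, arXiv:1906.04295.

[13] Y. Yauk, R. Patil, Y. Zhang, M. Rigol and L. Hackl, arXiv:2310.19862.

[14] T.-C. Lu and T. Grover, arXiv:1709.08784.

[15] P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. **265**, 95 (2006).

[16] Z. Brakerski and O. Shmueli, *(Pseudo) random quantum states with binary phase*, Theory of Cryptography Conference (2019).

[17] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003); G. Giedke, J. Eisert, J. I. Cirac and M. B. Plenio, Quantum Inf. Comput. **3**, 211 (2003).

[18] F. Lust-Piquard, C. R. Acad. Sci. Paris Sér. I **303**, 289 (1986); A. Buchholz, Bull. Pol. Acad. Sci. Math. **53**, 315 (2005).

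[19] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Theorem 9.21.

[20] C. H. Bennett, H. J. Bernstein, S. Popescu and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).

[21] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).
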